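\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\coind}{\mathrm{coind}}
\newcommand{\T}{\mathsf{T}}

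\begin{document}

\title[Moving codes and odd maps]{Moving projective codes \\ and the zeros of odd maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Bush, and Frick proved that any $n$ continuous odd functions on $S^d$ have a common zero, in the sense of convex hulls, on a set whose diameter is determined by the best code of $n+1$ points in $\R P^d$.
For $n\ge 2d$ their bound exceeds $\frac{\pi}{2}$ by at least a constant times $d^{-1/2}$.
We replace the fixed code by a continuous family of codes and obtain diameter $\frac{\pi}{2}+O(n/d^2)$.
This reduces the excess over $\frac\pi2$ by an unbounded factor whenever $n-d\to\infty$ and $n=o(d^{3/2})$, and it gives the optimal order when $n=O(d)$.
We also prove a matching topological obstruction.
For all $n$ polynomial in $d$, the space of all probability measures supported on projective codes reaches cohomological index $n$ at scale $\frac\pi2+\Theta(\min\{n/d^2,d^{-1/2}\})$.
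\end{abstract}

\maketitle

\section{Introduction}

A finite set of lines through the origin of $\R^{d+1}$ is called a \emph{projective code}.
Write $p_m(\R P^d)$ for the largest $\alpha$ such that some $m$ lines have pairwise angles at least~$\alpha$.
Adams, Bush, and Frick~\cite{ABF} discovered that these numbers control two other problems on the geodesic sphere~$S^d$.
\begin{enumerate}
\item \emph{Metric thickenings.} Let $S^d_\delta$ be the space of finitely supported probability measures on $S^d$ whose support has diameter at most~$\delta$. For which $\delta$ is there a continuous odd map $S^n\to S^d_\delta$?
\item \emph{Zeros of odd maps.} For which $\delta$ does every $n$-dimensional space $V$ of continuous odd functions $S^d\to\R$ admit a set of diameter at most $\delta$ on which no member of $V$ is strictly positive?
\end{enumerate}
Their main results \cite[Theorems~1 and~2]{ABF} say that $\delta=\pi-p_{n+1}(\R P^d)$ suffices in both problems.
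By the Welch bound, for $n>d$ this value satisfies
\begin{equation}\label{eq:old}
\pi-p_{n+1}(\R P^d)\ \ge\ \frac\pi2+\sqrt{\frac{n-d}{(d+1)\,n}} .
\end{equation}
So for $n\ge 2d$, no choice of code brings it below $\frac\pi2+(2d+2)^{-1/2}$.

We show that the true answer can be much closer to $\frac\pi2$.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1\le k<r\le d$ be integers, and let $V$ be a vector space of continuous odd functions $S^d\to\R$ of dimension at most $d+k(d+1-r)$.
Then there is a nonempty set $A\subset S^d$ of at most $r+k+1$ points and of diameter at most $\arccos(-k/r)$ on which no $f\in V$ is strictly positive.

In particular, if $\dim V=n$ with $d<n<d^2/4$, then such a set exists with at most $d+2$ points and with diameter at most
\[
\arccos\Big(-\frac{4n}{d^2}\Big)=\frac\pi2+O\Big(\frac{n}{d^2}\Big).
\]
\end{theorem}

Compared with~\eqref{eq:old}, the excess over $\frac\pi2$ shrinks by a factor tending to infinity whenever $n-d\to\infty$ and $n=o(d^{3/2})$.
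For $n=Kd$ with $K>1$ fixed, it drops from order at least $d^{-1/2}$ to order $d^{-1}$.
The latter is optimal, since no diameter below $\arccos(-\frac1{d+1})$ works for any $n>d$.

Theorem~\ref{thm:main} comes from a new family of odd maps into metric thickenings.
Call a set of unit vectors a \emph{$\gamma$-code} if $|\langle x,y\rangle|\le\gamma$ for all distinct $x,y$ in it.
Let $C^d_\gamma$ be the space of probability measures on $S^d$ whose support is a $\gamma$-code.
For $\gamma<1$ it is a subspace of $S^d_\delta$ with $\delta=\arccos(-\gamma)$.

\begin{theorem}\label{thm:lower}
Let $1\le k<r\le d$ be integers, let $n=d+k(d+1-r)$, and let $k/r<\gamma<1$.
Then there is a continuous odd map $S^n\to C^d_\gamma$, all of whose values have at most $r+k+1$ atoms.
\end{theorem}

The map in~\cite{ABF} keeps one code fixed and varies only signs and weights, so that each line contributes one dimension.
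Our map moves the lines as well.
Its domain is built from a linear space of matrices of almost full rank, and the lines are obtained by almost orthonormalizing the columns.
Each linear dependence that we permit among the columns contributes about $d/2$ dimensions and costs only about $2/d$ in the inner products.

Our next theorem shows that this rate of exchange cannot be improved by more than a constant factor.
Here $\ind$ denotes the cohomological index.

\begin{theorem}\label{thm:upper}
Let $0<\gamma<1$ and $\delta=\arccos(-\gamma)$.
Let $S^d_\delta[s]\subset S^d_\delta$ be the subspace of measures with at most $s$ atoms.
Then
\[
\ind\big(S^d_\delta[s]\big)<(d+1)\lceil 4\gamma s\rceil .
\]
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together determine how much topology all projective codes carry jointly.
For fixed $a$ and $d<n\le d^a$, the infimum of those $\gamma$ with $\ind(C^d_\gamma)\ge n$ is
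\[
\Theta\big(\min\{n/d^2,\ d^{-1/2}\}\big),
\]
and the same holds for the coindex; see Corollary~\ref{cor:sharp}.
Thus $n\asymp d^{3/2}$ is the point at which moving codes stop outperforming a single code by more than a constant factor.

Finally, we give a limitation that applies to every method.

\begin{theorem}\label{thm:cubic}
Let $0<\gamma\le(2d+2)^{-1/2}$ and $n\ge d+2+6\gamma(d+1)^3$.
There is a vector space $V$ of odd polynomials of degree at most three, with $\dim V\le n$, such that for each $A\subset S^d$ of diameter at most $\arccos(-\gamma)$ some $f\in V$ is strictly positive on~$A$.
\end{theorem}

For $d^{-1}\le\gamma\le(2d+2)^{-1/2}$, the largest dimension $n$ for which diameter $\arccos(-\gamma)$ suffices in problem~(2) therefore lies between constant multiples of $\gamma d^2$ and $\gamma d^3$.
We do not close this gap.
Theorem~\ref{thm:upper} shows that a cohomological index argument could do better than Theorem~\ref{thm:main} only by using measures with many more than $d$ atoms.

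Section~\ref{sec:context} collects earlier results and tools.
Theorems~\ref{thm:main} and~\ref{thm:lower} are proved in Section~\ref{sec:matrices}, Theorem~\ref{thm:upper} in Section~\ref{sec:index}, and Theorem~\ref{thm:cubic} in Section~\ref{sec:convexity}, which also contains two applications.

\section{Context}\label{sec:context}

Throughout, $d\ge1$ and $D=d+1$, so that $S^d\subset\R^D$.
For $0\le\gamma<1$ we put
\[
\delta(\gamma)=\arccos(-\gamma)=\frac\pi2+\arcsin\gamma .
\]
A subset of $S^d$ has diameter at most $\delta(\gamma)$ exactly when all its inner products are at least~$-\gamma$.

\subsection{Earlier bounds for zeros of odd maps}

Following~\cite{ABF}, let $c_n(S^d)$ be the infimum of all $\delta$ such that every continuous odd $f\colon S^d\to\R^n$ satisfies $0\in\conv f(A)$ for some $A$ of diameter at most~$\delta$.
By hyperplane separation this is the threshold in problem~(2).
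Following~\cite{poly}, let $c_{d,n}$ be the infimum of all $\delta$ for which a continuous odd map $S^n\to S^d_\delta$ exists.
For $n>d$ it is known that
\[
\delta(1/D)\le c_n(S^d)\le c_{d,n}\le\pi-p_{n+1}(\R P^d).
\]

The lower bound is the diameter of the inscribed regular simplex, and it is attained for the first few values of~$n$.
For $c_n(S^d)$ this was shown for $n\le d+2$ in~\cite{ABF20}.
Crabb~\cite{crabb} used characteristic classes to extend the equality to further values of $n$, all of size $O(d)$.
For odd $d$ he also constructed a map into $\R^{2d+2}$ for which the simplex diameter is not enough \cite[Proposition~3.3]{crabb}.
Lim, M\'emoli, and Wang~\cite{LMWplateau} recently characterized the values of $n$ with $c_{d,n}=\delta(1/D)$, and proved that these include a range $n-d\le 2\log_2 D+O(1)$.

Past this first plateau, the best upper bounds for large $d$ that we know of come from fixed codes.
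The codes of Bukh and Cox~\cite{BC} give $c_{d,d+j}\le\frac\pi2+O(\sqrt j/d)$ for fixed $j$ and large $d$, and greedy packings are used in~\cite{LMWgh}.
Theorem~\ref{thm:lower} gives $\frac\pi2+O(1/d)$ uniformly for $j\le d$.

In the opposite direction, Frick, Hosseini, Myzelev, Narnapatti, and Vasileuski~\cite{FLM} answered a question from~\cite{ABF}.
They bounded the index of the Vietoris--Rips complex of $S^d$ by the size of a projective code at a slightly larger scale, times the squared logarithm of a covering number.
For $\gamma\le(2D)^{-1/2}$ their estimate gives index $O(d^3\log^2d)$, which Theorem~\ref{thm:cubic} lowers to $O(d+\gamma d^3)$.
Theorem~\ref{thm:lower} shows that a polynomial loss in such a converse is unavoidable.
Indeed, at $\gamma=(2D)^{-1/2}$ every $\gamma$-code has fewer than $2D$ points, while the coindex is at least of order $d^{3/2}$.

\subsection{Cohomological index}

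We use \v{C}ech cohomology with $\F_2$-coefficients.
A metrizable space $X$ with a free involution has a characteristic class $t\in H^1(X/\pm)$, which is natural with respect to continuous odd maps.
The \emph{cohomological index} $\ind(X)$ is the supremum of all $n$ with $t^n\neq0$.
The \emph{coindex} $\coind(X)$ is the supremum of all $n$ for which there is a continuous odd map $S^n\to X$.
Both are monotone under continuous odd maps, and $\coind(X)\le\ind(X)$; see~\cite{matousek}.
An upper bound on the index in \v{C}ech cohomology implies the same bound in singular cohomology.

We need two classical facts about compact metrizable spaces.

\emph{The Vietoris--Begle theorem} \cite[Chapter~6, \S9]{spanier}.
A continuous surjection with contractible fibers induces an isomorphism in cohomology.

\emph{Transfer} \cite[Chapter~III, \S\S2 and~7]{bredon}; see also~\cite{smith}.
Let a finite group $\Gamma$ act on $X$, not necessarily freely, and let $\Gamma'\subset\Gamma$ be a subgroup.
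There is a homomorphism $H^*(X/\Gamma')\to H^*(X/\Gamma)$ whose composite with the pullback $H^*(X/\Gamma)\to H^*(X/\Gamma')$ is multiplication by $[\Gamma:\Gamma']$.
In particular, the pullback is injective if $[\Gamma:\Gamma']$ is odd.

\subsection{Metric thickenings and codes}

The thickening $S^d_\delta$ of~\cite{AAF} carries the $1$-Wasserstein metric.
Since $S^d$ is compact, this metric induces the weak topology: a family of measures is continuous if and only if the integral of each continuous function varies continuously.
We write $[x]$ for the Dirac measure at~$x$.
The antipodal map induces an involution $\mu\mapsto-\mu$ on $S^d_\delta$, which is free for $\delta<\pi$.

The Welch bound~\cite{welch} states that a $\gamma$-code of $N>D$ points in $\R^D$ satisfies
\[
\gamma^2\ge\frac{N-D}{D(N-1)} .
\]
This gives~\eqref{eq:old}.
It also shows that a $\gamma$-code with $\gamma\le(2D)^{-1/2}$ has fewer than $2D$ points.

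We will use the following standard estimate twice.

\begin{lemma}\label{lem:short}
Let $\gamma\ge0$, and let $v_1,\dots,v_m\in\R^D$ satisfy $\langle v_i,v_j\rangle\ge-\gamma|v_i||v_j|$ for all $i,j$.
If $(m-1)\gamma<1$ and $v_1+\dots+v_m=0$, then $v_i=0$ for all~$i$.
\end{lemma}

\begin{proof}
By the hypothesis and the Cauchy--Schwarz inequality,
\[
\Big|\sum_i v_i\Big|^2\ge(1+\gamma)\sum_i|v_i|^2-\gamma\Big(\sum_i|v_i|\Big)^2\ge\big(1-(m-1)\gamma\big)\sum_i|v_i|^2. \qedhere
\]
\end{proof}

Suppose $\gamma<1/D$.
By Carath\'eodory's theorem and Lemma~\ref{lem:short} with $m=D+1$, the origin is not in the convex hull of any subset of $S^d$ of diameter at most $\delta(\gamma)$.
The normalized barycenter is then a continuous odd map $S^d_{\delta(\gamma)}\to S^d$.
This recovers the known facts
\begin{equation}\label{eq:jung}
\ind\big(S^d_{\delta(\gamma)}\big)\le d\ \text{ for }\gamma<1/D,
\qquad
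c_n(S^d)\ge\delta(1/D)\ \text{ for }n>d .
\end{equation}

\section{Odd maps from spaces of matrices}\label{sec:matrices}

The domain of our map comes from a known construction of linear spaces of matrices of high rank, due to Roth~\cite{roth} and to Cubitt, Montanaro, and Winter~\cite{CMW}.
We include its short proof.

\begin{lemma}\label{lem:rank}
For $1\le\rho\le\min\{p,q\}$ there is a linear space of real $p\times q$ matrices, of dimension $(p-\rho+1)(q-\rho+1)$, whose nonzero members all have rank at least~$\rho$.
\end{lemma}

\begin{proof}
Split the positions $(i,j)$ into diagonals according to the value of $j-i$.
Require the entries on a diagonal of length $\ell<\rho$ to vanish.
Require the entries on a diagonal of length $\ell\ge\rho$ to be the values at $1,\dots,\ell$ of a polynomial of degree at most $\ell-\rho$.
Then every nonzero diagonal has at least $\rho$ nonzero entries.

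Given a nonzero matrix in this space, choose $\rho$ nonzero entries on the nonzero diagonal with the largest value of $j-i$.
Their rows and columns form a triangular submatrix with nonzero diagonal, so the rank is at least~$\rho$.

A diagonal of length $\ell\ge\rho$ contributes $\ell-\rho+1$ to the dimension, which is its number of runs of $\rho$ consecutive positions.
Such a run is determined by its first position, and there are $(p-\rho+1)(q-\rho+1)$ possible first positions in total.
\end{proof}

The main step turns a matrix of almost full rank into a weighted code, continuously in the matrix.
As in the work of Bukh and Cox~\cite{BC}, we view the Gram matrix of a code as a low-rank perturbation of the identity.
Here the perturbation varies and may concentrate on a few columns, so we let the weights of those columns fade to zero.

\begin{lemma}\label{lem:round}
Let $1\le k<r\le D$, let $s=r+k$, and let $k/r<\gamma<1$.
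Let $\mathcal M$ be the space of real $D\times s$ matrices of rank at least~$r$.
There is a continuous odd map $\mu\colon\mathcal M\to C^d_\gamma$ such that $\mu(X)$ has at most $s$ atoms, all lying in the column space of~$X$.
\end{lemma}

\begin{proof}
For $X\in\mathcal M$ let $\lambda_1\ge\dots\ge\lambda_s\ge0$ be the eigenvalues of $X^\T X$.
Then $\lambda_r$ is positive and depends continuously on~$X$.
With $h(u)=\max\{u,1\}^{-1/2}$, define
\[
Y=\lambda_r^{-1/2}\,X\;h\big(X^\T X/\lambda_r\big),
\qquad
P=I_s-Y^\T Y .
\]
Applying a fixed continuous function to a symmetric matrix is a continuous operation, so $Y$ and $P$ are continuous in~$X$.
Replacing $X$ by $-X$ negates $Y$ and leaves $P$ unchanged.
The columns $y_1,\dots,y_s$ of $Y$ lie in the column space of~$X$.

The eigenvalues of $Y^\T Y$ are $\min\{\lambda_i/\lambda_r,1\}$.
They lie in $[0,1]$, and at least $r$ of them equal~$1$.
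Hence $P$ is positive semidefinite and $\operatorname{tr}P\le s-r=k$.

Put $\theta=\gamma/(1+\gamma)$, so that $\theta>k/s$, and define weights
\[
w_i=\max\{\theta-P_{ii},\,0\}.
\]
Their sum satisfies $\sum_iw_i\ge s\theta-k>0$.
If $w_i>0$, then $|y_i|^2=1-P_{ii}>1-\theta$.
If $i\ne j$ and $w_i,w_j>0$, then
\[
\frac{|\langle y_i,y_j\rangle|}{|y_i||y_j|}
=\frac{|P_{ij}|}{|y_i||y_j|}
\le\frac{\sqrt{P_{ii}P_{jj}}}{1-\theta}
<\frac{\theta}{1-\theta}=\gamma .
\]
Therefore
\[
\mu(X)=\frac1{\sum_iw_i}\sum_{i:\,w_i>0}w_i\,\Big[\frac{y_i}{|y_i|}\Big]
\]
belongs to $C^d_\gamma$, and $\mu(-X)=-\mu(X)$.

It remains to check continuity.
Let $\varphi\colon S^d\to\R$ be continuous.
The function $w_i\,\varphi(y_i/|y_i|)$ is continuous on the set where $y_i\neq0$.
Near a matrix with $y_i=0$ we have $P_{ii}>\theta$, and so $w_i=0$.
Thus $\int\varphi\,d\mu(X)$ is continuous in~$X$.
\end{proof}

To gain $D$ more dimensions, we form a join with $S^d$ itself.
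Joins of $S^d$ with the space of regular simplices play a similar role in \cite{AAF,LMWplateau}.

\begin{reptheorem}{thm:lower}
Let $1\le k<r\le d$ be integers, let $n=d+k(d+1-r)$, and let $k/r<\gamma<1$.
Then there is a continuous odd map $S^n\to C^d_\gamma$, all of whose values have at most $r+k+1$ atoms.
\end{reptheorem}

\begin{proof}
Lemma~\ref{lem:rank} with $p=D$, $q=r+k$, and $\rho=r+1$ gives a space $W$ of $D\times(r+k)$ matrices with $\dim W=k(D-r)$, whose nonzero members have rank at least $r+1$.
The unit sphere of $\R^D\oplus W$ has dimension~$n$.
Write its points as $(\sqrt\tau\,x,\sqrt{1-\tau}\,X)$, where $x\in S^d$, $X\in W$ has norm one, and $\tau\in[0,1]$.
With $\mu$ from Lemma~\ref{lem:round}, define
\[
\Psi(x,X,\tau)=
\begin{cases}
\mu\big((I-2\tau\,xx^\T)X\big), & 0\le\tau\le\frac12,\\[2pt]
(2-2\tau)\,\mu\big((I-xx^\T)X\big)+(2\tau-1)\,[x], & \frac12\le\tau\le1 .
\end{cases}
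\]
Each matrix to which $\mu$ is applied differs from $X$ by a matrix of rank at most one, so it has rank at least~$r$.
The atoms of $\mu((I-xx^\T)X)$ are orthogonal to~$x$, so they still form a $\gamma$-code after $x$ is added.
Hence $\Psi$ takes values in $C^d_\gamma$, and each value has at most $r+k+1$ atoms.

The two formulas agree at $\tau=\frac12$.
The value does not depend on $x$ when $\tau=0$, and it does not depend on $X$ when $\tau=1$.
So $\Psi$ descends to a continuous map on $S^n$.
Finally, $\Psi(-x,-X,\tau)=-\Psi(x,X,\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=d+k(d+1-r)$, and let $F\colon S^d\to\R^n$ be a map whose coordinates span~$V$.
For $k/r<\gamma<1$, compose the map of Theorem~\ref{thm:lower} with $\nu\mapsto\int F\,d\nu$.
This gives a continuous odd map $S^n\to\R^n$, which has a zero by the Borsuk--Ulam theorem.
Thus there are points $x_1,\dots,x_{r+k+1}\in S^d$ and convex coefficients $a_i$ with
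\begin{equation}\label{eq:zero}
\sum_ia_iF(x_i)=0,
\end{equation}
such that $|\langle x_i,x_j\rangle|\le\gamma$ whenever $i\ne j$ and $a_ia_j>0$.

Let $\gamma$ decrease to $k/r$ and pass to a subsequence along which all $x_i$ and $a_i$ converge.
The limit satisfies the same conditions with $\gamma=k/r$.
The set $A=\{x_i:a_i>0\}$ is then a $(k/r)$-code, so it has diameter at most $\arccos(-k/r)$.
By~\eqref{eq:zero}, no $f\in V$ is strictly positive on~$A$.

For the second assertion, let $d<n<d^2/4$ and choose
\[
r=\lceil D/2\rceil,\qquad k=\Big\lceil\frac{n-d}{D-r}\Big\rceil .
\]
Then $r\le d$, $k\ge1$, and $d+k(D-r)\ge n$.
Also $k(D-r)<n-d+(D-r)\le n$ and $r(D-r)\ge(D^2-1)/4>d^2/4$.
Hence
\begin{equation}\label{eq:choice}
\frac kr<\frac{n}{r(D-r)}<\frac{4n}{d^2}<1 .
\end{equation}
In particular $k<r$, and $r+k+1\le2r\le d+2$.
\end{proof}

\begin{corollary}\label{cor:thresholds}
For $d<n<d^2/4$ we have
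\[
\delta\Big(\frac1{d+1}\Big)\le c_n(S^d)\le c_{d,n}\le\delta\Big(\frac{4n}{d^2}\Big).
\]
For $d<n<2d$ the same holds with upper bound $\delta\big(\frac1{2d+1-n}\big)$.
Consequently $c_n(S^d)$ and $c_{d,n}$ are both $\frac\pi2+\Theta(1/d)$ when $d<n=O(d)$, and both are $\frac\pi2+\frac{1+o(1)}d$ when $0<n-d=o(d)$.
\end{corollary}

\begin{proof}
The lower bound is~\eqref{eq:jung}.
The first upper bound follows from Theorem~\ref{thm:lower} and~\eqref{eq:choice}, after restricting to a subsphere.
For the second, take $k=1$ and $r=2d+1-n$.
\end{proof}

For $c_{d,n}$, the last asymptotic formula was previously known in a range of $n-d$ logarithmic in~$d$~\cite{LMWplateau}.

\begin{example}
Take $d=1000$, $r=501$, and $k=4$.
Every continuous odd map $S^{1000}\to\R^{3000}$ has the origin in the convex hull of the images of at most $506$ points, whose pairwise distances are less than $\frac\pi2+0.008$.
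By~\eqref{eq:old}, the bound of~\cite{ABF} is larger than $\frac\pi2+0.025$ for every code.
\end{example}

\section{The cohomological index of measures with few atoms}\label{sec:index}

By Lemma~\ref{lem:short}, a block of about $1/\gamma$ atoms has nonzero barycenter.
If the $s$ atoms could be divided continuously into such blocks, then the block barycenters would give an odd map into a space of dimension about $D\gamma s$.
A continuous division need not exist.
However, when the block size is a power of two, the number of divisions is odd, and for mod~$2$ cohomology this is enough.

\begin{reptheorem}{thm:upper}
Let $0<\gamma<1$ and $\delta=\arccos(-\gamma)$.
Let $S^d_\delta[s]\subset S^d_\delta$ be the subspace of measures with at most $s$ atoms.
Then $\ind(S^d_\delta[s])<(d+1)\lceil 4\gamma s\rceil$.
\end{reptheorem}

\begin{proof}
Let $b\ge1$ be the largest power of two with $(2b-1)\gamma<1$.
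Then $(4b-1)\gamma\ge1$, so $m=\lceil s/b\rceil$ is at most $\lceil4\gamma s\rceil$.
Put $N=mb\ge s$ and $B=S^d_\delta[N]$.
It suffices to prove that $t^{mD}=0$ in $H^*(B/\pm)$.

Consider the compact space
\[
X=\Big\{(v_1,\dots,v_N)\in(\R^D)^N:\ \sum_i|v_i|=1,\ \ \langle v_i,v_j\rangle\ge-\gamma|v_i||v_j|\ \text{ for all }i,j\Big\}.
\]
The symmetric group $\Sym_N$ acts on $X$ by permuting the vectors, and this action commutes with negation.
The map
\[
X\to B,\qquad v\mapsto\sum_{i:\,v_i\ne0}|v_i|\,\Big[\frac{v_i}{|v_i|}\Big],
\]
is continuous, surjective, odd, and $\Sym_N$-invariant.
In particular, negation acts freely on every quotient of $X$ by a subgroup of $\Sym_N$, and the class $t$ of that quotient is pulled back from $B/\pm$.

\emph{Step 1: the map $H^*(B/\pm)\to H^*(X/(\Sym_N\times\Z/2))$ is an isomorphism.}
Let $\nu=\sum_{j=1}^pa_j[x_j]\in B$, with distinct points $x_j$ and all $a_j>0$.
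In any preimage of $\nu$, each nonzero $v_i$ lies on one of the rays $\R_{>0}\,x_j$.
For each $j$, list the lengths of the vectors on the $j$th ray in nonincreasing order, and pad the list with zeros.
This identifies the fiber of $X/\Sym_N\to B$ over $\nu$ with the space of $p$-tuples of nonincreasing sequences in $\R_{\ge0}^N$ that have sums $a_1,\dots,a_p$ and at most $N$ nonzero entries in total.

This space is star-shaped about the tuple whose $j$th sequence is $(a_j,0,\dots,0)$, because moving linearly towards that tuple creates no new nonzero entry.
So the fibers of $X/\Sym_N\to B$ are contractible.
Since the involution on $B$ is free, the map $X/(\Sym_N\times\Z/2)\to B/\pm$ has the same fibers.
The Vietoris--Begle theorem now applies.

\emph{Step 2: passing to blocks.}
Divide $\{1,\dots,N\}$ into blocks $I_1,\dots,I_m$ of size~$b$.
Let $H=\Sym_b\wr\Sym_m$ be the group of permutations that send blocks to blocks.
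Its index is
\[
[\Sym_N:H]=\frac{(mb)!}{(b!)^m\,m!}=\prod_{j=1}^m\binom{jb-1}{b-1}.
\]
Every factor is odd by Lucas's theorem, since $b$ is a power of two.
By Step~1 and the transfer, the map
\begin{equation}\label{eq:inj}
H^*(B/\pm)\longrightarrow H^*\big(X/(H\times\Z/2)\big)
\end{equation}
is injective.

\emph{Step 3: block sums.}
For $v\in X$ put $z_j=\sum_{i\in I_j}v_i$ and $z=(z_1,\dots,z_m)\in\R^{mD}$.
By Lemma~\ref{lem:short} and the choice of~$b$, a sum of at most $2b$ of the vectors $v_i$ vanishes only if all its terms vanish.
Some $v_i$ is nonzero, so some $z_j$ is nonzero.
For this $j$ we also have $z_j+z_l\neq0$ for every~$l$, including $l=j$.
Thus $z\ne0$, and $-z$ is not a rearrangement of $(z_1,\dots,z_m)$.

It follows that $v\mapsto z/|z|$ induces a continuous odd map $X/H\to S^{mD-1}/\Sym_m$, and that negation acts freely on its image~$K$.
The space $K/\pm$ is a closed subset of the polyhedron $S^{mD-1}/(\Sym_m\times\Z/2)$, which has dimension $mD-1$.
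Hence $H^{mD}(K/\pm)=0$.
By naturality, $t^{mD}=0$ on $X/(H\times\Z/2)$.
By the injectivity of~\eqref{eq:inj}, $t^{mD}=0$ on $B/\pm$.
\end{proof}

Both the maps of~\cite{ABF} and those of Theorem~\ref{thm:lower} take values in $C^d_\gamma$.
We can now show that, in the polynomial range, the better of the two is optimal among all maps into this space, up to a constant factor in~$\gamma$.

\begin{corollary}\label{cor:sharp}
For $n>d$, let $\kappa(d,n)$ be the infimum of all $\gamma\in(0,1)$ with $\ind(C^d_\gamma)\ge n$.
Then
\[
\min\Big\{\frac n{9(d+1)^2},\ \frac1{\sqrt{2d+2}}\Big\}
\le\kappa(d,n)\le
\min\Big\{\frac{4n}{d^2},\ \cos p_{n+1}(\R P^d)\Big\}.
\]
For fixed $a$ and $d<n\le d^a$ it follows that $\kappa(d,n)=\Theta(\min\{n/d^2,d^{-1/2}\})$, with constants depending only on~$a$.
The same statements hold with $\coind$ in place of $\ind$.
\end{corollary}

\begin{proof}
Since $\coind\le\ind$, it is enough to prove the upper bound for the coindex and the lower bound for the index.

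The bound $4n/d^2$ is trivial if $n\ge d^2/4$, and otherwise follows from Theorem~\ref{thm:lower} and~\eqref{eq:choice}.
The bound $\cos p_{n+1}(\R P^d)$ is the construction in \cite[Theorem~2]{ABF}: a $\gamma$-code of $n+1$ points, with all choices of signs and weights, spans the boundary of a crosspolytope in $C^d_\gamma$.

For the lower bound, suppose that $\gamma\le(2D)^{-1/2}$ and $\ind(C^d_\gamma)\ge n$.
Then $\gamma\ge1/D$ by~\eqref{eq:jung}.
The Welch bound gives $C^d_\gamma\subset S^d_{\delta(\gamma)}[2D]$.
So Theorem~\ref{thm:upper} yields
\[
n<D\lceil8\gamma D\rceil\le D(8\gamma D+1)\le9\gamma D^2 .
\]

For the asymptotic statement we need $\cos p_{n+1}(\R P^d)=O(d^{-1/2})$ when $n\le d^a$.
This follows from a standard construction, and we may assume that $d$ is large.
Take a prime $q$ with $D/4<q\le D/2$, and let $\ell=\lceil a\rceil+1$.
Consider the unit vectors
\[
q^{-1/2}\big(e^{2\pi iQ(x)/q}\big)_{x\in\F_q}\in\mathbb C^q\subset\R^D,
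\]
where $Q\in\F_q[x]$ has degree at most $\ell$ and no constant term.
There are $q^\ell>d^a$ of them.
By Weil's bound for exponential sums~\cite{weil}, they form an $((\ell-1)q^{-1/2})$-code.
\end{proof}

\section{Convexity properties of odd maps}\label{sec:convexity}

We now construct odd maps whose convex hulls avoid the origin on all sets of diameter slightly above $\frac\pi2$.
Linear functions handle the measures with nonzero barycenter, and we show that every remaining measure has a large third moment.
Third moments were used in~\cite{LMWplateau} to recognize regular simplices, and the polynomial inequality below is of the kind used in linear programming bounds for codes~\cite{levenshtein}.

We use Gordon's theorem \cite[Corollary~1.2]{gordon} in the following form.
Let $\Omega$ be a nonempty closed subset of the unit sphere in $\R^N$, and let $w(\Omega)=\E\max_{u\in\Omega}\langle g,u\rangle$, where $g$ is a standard Gaussian vector.
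If $G$ is a $q\times N$ matrix with independent standard Gaussian entries, then
\begin{equation}\label{eq:gordon}
\E\min_{u\in\Omega}|Gu|\ge\frac q{\sqrt{q+1}}-w(\Omega).
\end{equation}

\begin{reptheorem}{thm:cubic}
Let $0<\gamma\le(2d+2)^{-1/2}$ and $n\ge d+2+6\gamma(d+1)^3$.
There is a vector space $V$ of odd polynomials of degree at most three, with $\dim V\le n$, such that for each $A\subset S^d$ of diameter at most $\arccos(-\gamma)$ some $f\in V$ is strictly positive on~$A$.
\end{reptheorem}

\begin{proof}
Let $Z$ be the set of measures in $S^d_{\delta(\gamma)}$ with barycenter zero.
For $\nu\in Z$ put
\[
T(\nu)=\int x^{\otimes3}\,d\nu(x)\in\R^{D^3},
\qquad
m_j=\iint\langle x,y\rangle^j\,d\nu(x)\,d\nu(y).
\]
Then $m_1=0$ and $m_3=|T(\nu)|^2$.
Moreover $m_2\ge1/D$, because $m_2$ is the squared Frobenius norm of the $D\times D$ matrix $\int xx^\T d\nu$, which has trace one.

On the support of $\nu\times\nu$ we have $(\langle x,y\rangle+\gamma)(\langle x,y\rangle-m_2/\gamma)^2\ge0$.
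Integrating this inequality gives
\begin{equation}\label{eq:third}
|T(\nu)|^2=m_3\ge m_2\Big(\frac{m_2}\gamma-\gamma\Big)\ge\frac{1-\gamma^2D}{\gamma D^2}\ge\frac1{2\gamma D^2}.
\end{equation}

If $Z$ is empty, the linear functions already form a suitable space~$V$.
Otherwise, let $\Omega$ be the closure of $\{T(\nu)/|T(\nu)|:\nu\in Z\}$.
For $x,y\in S^d$ we have
\[
|x^{\otimes3}-y^{\otimes3}|^2=2\big(1-\langle x,y\rangle^3\big)\le6\big(1-\langle x,y\rangle\big)=3|x-y|^2 .
\]
The Sudakov--Fernique inequality therefore gives $\E\max_{x\in S^d}\langle g,x^{\otimes3}\rangle\le\sqrt{3D}$.
This maximum is nonnegative and is at least $\langle g,T(\nu)\rangle$ for every~$\nu$.
Together with~\eqref{eq:third}, this shows that $w(\Omega)\le\sqrt{6\gamma D^3}$.

Let $q=n-D$, so that $q\ge1+6\gamma D^3$.
Since $q/\sqrt{q+1}>\sqrt{q-1}$, the right side of~\eqref{eq:gordon} is positive.
Hence some $q\times D^3$ matrix $G$ satisfies $GT(\nu)\ne0$ for all $\nu\in Z$.
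The odd map $F(x)=(x,Gx^{\otimes3})\in\R^n$ then has $\int F\,d\nu\ne0$ for every $\nu\in S^d_{\delta(\gamma)}$.

If $A$ has diameter at most $\delta(\gamma)$, then so does its closure~$\overline A$.
The compact convex set $\conv F(\overline A)$ therefore misses the origin, and some linear combination of the coordinates of $F$ is strictly positive on~$A$.
Let $V$ be the span of these coordinates.
\end{proof}

\begin{corollary}\label{cor:gap}
For all $n>d$,
\[
c_n(S^d)-\frac\pi2\ \ge\ \max\Big\{\frac1{d+1},\ \min\Big\{\frac n{12(d+1)^3},\ \frac1{\sqrt{2d+2}}\Big\}\Big\}.
\]
\end{corollary}

\begin{proof}
The first term comes from~\eqref{eq:jung}, and it is the larger one when $n<2D+2$.
For $n\ge2D+2$, apply Theorem~\ref{thm:cubic} with $\gamma$ equal to the inner minimum.
\end{proof}

In particular, the bound of~\cite{ABF} has the correct order when $d^{5/2}\le n\le d^a$ for fixed~$a$.

Theorem~\ref{thm:main} sharpens the applications in~\cite{ABF} that are stated in terms of $c_n(S^d)$.
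We record two of them, in which the number of points also improves, from $n+1$ to $d+2$.

\begin{corollary}\label{cor:apps}
Let $d<n<d^2/4$ and $\delta=\arccos(-4n/d^2)$.
\begin{enumerate}
\item For each continuous $f\colon S^d\to\R^n$ there is a set $A\subset S^d$ of at most $d+2$ points and diameter at most $\delta$ such that $\conv f(A)$ meets $\conv f(-A)$.
\item Let $\nu_1,\dots,\nu_n$ be finite Borel measures on $\R^{d+1}$ that vanish on linear hyperplanes.
There are points $x_1,\dots,x_m\in S^d$ with $m\le d+2$, at pairwise distance at most~$\delta$, and convex coefficients $a_1,\dots,a_m$, such that
\[
\sum_{i=1}^ma_i\,\nu_j\big(\{y:\langle x_i,y\rangle\ge0\}\big)=\tfrac12\,\nu_j(\R^{d+1})
\qquad\text{for }j=1,\dots,n .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main} produces a convex combination as in~\eqref{eq:zero}.
For~(1), apply it to $F(x)=f(x)-f(-x)$.
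For~(2), apply it to the map with coordinates $F_j(x)=\nu_j(\{y:\langle x,y\rangle\ge0\})-\frac12\nu_j(\R^{d+1})$.
This map is continuous and odd because linear hyperplanes have measure zero.
\end{proof}

\section{Conclusion}

A single optimal code does not capture the Borsuk--Ulam threshold in high dimensions.
Letting the code move gains a factor of order $\gamma d$ in the number of odd functions, for $d^{-1}\le\gamma\le(2d+2)^{-1/2}$.
By Corollary~\ref{cor:sharp}, no family of codes gains more.
Two natural statements remain open.

\begin{question}
Is $\ind(S^d_{\delta(\gamma)})=O(\gamma d^2)$ for $d^{-1}\le\gamma\le(2d+2)^{-1/2}$, with no restriction on the number of atoms?
\end{question}

Theorem~\ref{thm:upper} proves this for measures with $O(d)$ atoms, and Theorem~\ref{thm:cubic} gives $O(\gamma d^3)$ in general.
A positive answer would make Theorem~\ref{thm:lower} optimal for the entire thickening in this range.

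\begin{question}
What is the order of $c_n(S^d)-\frac\pi2$ when $n/d\to\infty$ and $n=o(d^{5/2})$?
In particular, can it be of order $1/d$ for all $n$ up to a constant times~$d^2$?
\end{question}

Corollary~\ref{cor:gap} does not rule this out.
If the first question has a positive answer, then a proof would have to use the linear structure of $V$ in a way that the cohomological index does not.

\end{document}
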